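\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\JI}{\mathcal{JI}}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\UJI}{\mathcal{UJI}({\equiv})}
\newcommand{\UMI}{\mathcal{UMI}({\equiv})}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\pd}{\pi_\downarrow}

\title{The canonical complex beyond semidistributivity}
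\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~Albertin and V.~Pilaud encoded the intervals of a finite semidistributive lattice by the faces of a flag simplicial complex which restricts to all lattice quotients.
We show that every finite lattice has a complex which encodes its intervals and restricts to all its quotients.
This complex is unique exactly for semidistributive lattices, and deciding whether it can be chosen flag is NP-complete.
We then prove that flagness is automatic when the complex is read on a labeling of the cover relations, and we characterize the lattices with such a labeling.
They form a class closed under intervals and quotients, and strictly larger than the class of all quotients of semidistrim lattices.
Finally, we describe the canonical complex and the Kreweras maps for all quotients of the weak order of a finite Coxeter group, and we prove the conjecture of D.~Albertin and V.~Pilaud on the arc bidiagrams of singleton intervals.
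\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

In a finite semidistributive lattice, each element has a canonical join representation and a canonical meet representation~\cite{FJN}.
The former are the faces of the canonical join complex~\cite{Rea15, Bar19}.
D.~Albertin and V.~Pilaud~\cite{AP} combined both kinds of representations into the canonical complex, which has one vertex for each join irreducible, one vertex for each meet irreducible, and one face for each interval.
They proved that this complex is flag, that lattice quotients correspond to induced subcomplexes, and that its faces for the weak order on permutations are the semi-crossing arc bidiagrams.
We study how much of this relies on semidistributivity.
The closest earlier work is that of C.~Defant and N.~Williams~\cite{DW}.
Following the work of H.~Thomas and N.~Williams on trim lattices~\cite{TW}, they extended the canonical join complex to the recursively defined class of semidistrim lattices.

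In the first part of this paper, we make no assumption on the finite lattice.
We show that it always has a canonical complex, and that any such complex restricts to all quotients simultaneously (\cref{thm:allLattices}).
Semidistributivity is equivalent to the uniqueness of this complex.
Flagness may fail, and it is NP-complete to decide whether some canonical complex is flag (\cref{thm:NP}).

In the second part, we consider the complexes which are read on a labeling of the cover relations, as happens for semidistributive lattices.
We prove that as soon as the sets of lower labels form a simplicial complex, this complex is flag and is also formed by the sets of upper labels (\cref{thm:flag}).
In particular, neither the recursive decomposition nor the condition on upper labels of~\cite{DW} is needed for these conclusions.
Such a labeling is unique, and we give an intrinsic criterion for its existence which can be tested in polynomial time (\cref{thm:bigons}).
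The resulting canonical complex is flag and restricts to all quotients and to all intervals (\cref{prop:restriction}), and its graph determines the Kreweras maps of all quotients (\cref{prop:Kreweras}).
This applies to all semidistrim lattices, but also to lattices containing the diamond~$M_3$, which are not even quotients of semidistrim lattices (\cref{exm:diamond}).

In the last part, we return to the weak order.
We extend the model of semi-crossing arc bidiagrams to all finite Coxeter groups using shards (\cref{prop:shards}), and we prove~\cite[Conj.~47]{AP} (\cref{thm:conjecture}).
Statements of~\cite{AP} are cited with their arXiv numbering.


\section{The canonical complexes of a finite lattice}
\label{sec:allLattices}

After fixing notation (\cref{subsec:recollection}), we construct canonical complexes for arbitrary finite lattices and study their behavior under quotients (\cref{subsec:complexes}).
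We then show that it is hard to decide when they can be chosen flag (\cref{subsec:NP}).

\subsection{Recollection on lattices}
\label{subsec:recollection}

The following facts are standard, see~\cite{FJN} and~\cite[Sect.~9-5]{Rea16}.
Throughout, $L$ is a finite lattice with bottom~$\hat 0$ and top~$\hat 1$.
We write~$\JI$ (resp.~$\MI$) for its set of join (resp.~meet) irreducible elements, $j_\star$ for the lower cover of~$j \in \JI$, and $m^\star$ for the upper cover of~$m \in \MI$.

A \defn{join representation} of~$x$ is a subset of~$L$ whose join is~$x$.
A set~$R$ \defn{refines} a set~$R'$ if each element of~$R$ is below some element of~$R'$.
The \defn{canonical join representation} of~$x$, if it exists, is the irredundant join representation of~$x$ that refines all others.
It exists for all~$x$ if and only if $L$ is join semidistributive~\cite[Thm.~2.24]{FJN}.
The lattice~$L$ is \defn{semidistributive} if both~$L$ and its dual are join semidistributive.

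The classes of a congruence~$\equiv$ of~$L$ are intervals.
We denote by~$q : L \to L/{\equiv}$ the quotient map and by~$\pd(x)$ the bottom of the class of~$x$.
The map~$\pd$ preserves joins, and
\begin{equation}
\label{eq:adjunction}
q(x) \le q(y) \iff \pd(x) \le y.
\end{equation}
An element~$j \in \JI$ is \defn{uncontracted} if~$j \not\equiv j_\star$, that is, if~$\pd(j) = j$.
The map~$q$ is a bijection from the set~$\UJI$ of these elements to the set of join irreducibles of~$L/{\equiv}$, and~$q(j)_\star = q(j_\star)$ for~$j \in \UJI$.
The set~$\UMI$ is defined dually and has the dual properties.

\subsection{Join complexes and canonical complexes}
\label{subsec:complexes}

When canonical join representations do not exist, the classical substitutes are the representations that cannot be refined~\cite{FJN}.

\begin{definition}
\label{def:complexes}
A set~$J \subseteq \JI$ is \defn{minimal} if $j \not\le j_\star \join \bigvee (J \ssm \{j\})$ for all~$j \in J$.
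A \defn{join complex} of~$L$ is a simplicial complex on~$\JI$ whose faces are minimal, and such that each element of~$L$ is the join of exactly one face.
A \defn{meet complex} is defined dually.
Given a join complex~$\Delta_\join$ and a meet complex~$\Delta_\meet$, the associated \defn{canonical complex} is the simplicial complex on the disjoint union~$\JI \sqcup \MI$ whose faces are the sets $J \sqcup M$ with~$J \in \Delta_\join$, $M \in \Delta_\meet$ and~$\bigvee J \le \bigwedge M$.
\end{definition}

The map~$J \sqcup M \mapsto [\bigvee J, \bigwedge M]$ is a bijection from the faces of a canonical complex to the intervals of~$L$.
Since $\bigvee J \le \bigwedge M$ means that~$j \le m$ for all~$j \in J$ and~$m \in M$, a canonical complex is flag if and only if its induced subcomplexes~$\Delta_\join$ and~$\Delta_\meet$ are.

To construct join complexes, we borrow the lexicographic choice which defines standard monomials and no broken circuit complexes.

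\begin{proposition}
\label{prop:joinComplex}
Every finite lattice has a join complex.
It is unique if and only if the lattice is join semidistributive, in which case its faces are the canonical join representations.
\end{proposition}

\begin{proof}
Choose a linear extension~$j_1, \dots, j_N$ of~$\JI$ and give weight~$2^i$ to~$j_i$.
For~$x \in L$, let~$J_x$ be the unique lightest subset of~$\JI$ with join~$x$.
It is minimal.
Otherwise, some~$j \in J_x$ could be replaced by the set of all join irreducibles below~$j_\star$, which is lighter than~$j$, without changing the join.
Moreover, if~$F \subseteq J_x$ and $F'$ is lighter than~$F$ with the same join, then $(J_x \ssm F) \cup F'$ is lighter than~$J_x$ and has join~$x$, which is impossible.
Hence~$F = J_{\bigvee F}$, and the sets~$J_x$ form a join complex.

Assume that~$x$ has a canonical join representation~$R$, and let~$J$ be a minimal set with join~$x$.
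If some~$j \in J$ were not in~$R$, then each element of~$R$ would be below~$j_\star$ or below an element of~$J \ssm \{j\}$, contradicting the minimality of~$J$.
Thus~$J \subseteq R$, and~$J = R$ since~$R$ is irredundant.
So a join semidistributive lattice has only one join complex.

Conversely, assume that the join complex is unique, so that~$J_x$ does not depend on the linear extension.
Given a join representation~$R$ of~$x$, choose a linear extension that starts with the set~$X$ of join irreducibles lying below some element of~$R$.
The set~$X$ has join~$x$ and is lighter than any subset of~$\JI$ not contained in~$X$.
Hence~$J_x \subseteq X$, that is, $J_x$ refines~$R$.
Being irredundant, $J_x$ is the canonical join representation of~$x$.
\end{proof}

We can now remove the hypothesis of~\cite[Props.~21 \& 27]{AP}.

\begin{theorem}
\label{thm:allLattices}
Let~$L$ be any finite lattice.
\begin{enumerate}[(i)]
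\item $L$ has a canonical complex. It is unique if and only if~$L$ is semidistributive, and it is then the complex of~\cite{AP}.
\item For any canonical complex of~$L$ and any congruence~$\equiv$, the map~$q$ sends the subcomplex induced by~$\UJI \sqcup \UMI$ isomorphically onto a canonical complex of~$L/{\equiv}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Point~(i) follows from \cref{prop:joinComplex} and its dual.
For~(ii), let~$J$ be a minimal set with join~$x$.
We have~$\pd(x) = \bigvee_{j \in J} \pd(j)$.
This equals~$x$ if~$J \subseteq \UJI$.
If instead some~$j \in J$ is contracted, then $\pd(x) \le j_\star \join \bigvee (J \ssm \{j\}) < x$.
Therefore
\begin{equation}
\label{eq:bottoms}
\pd(x) = x \iff J \subseteq \UJI.
\end{equation}
Each class is thus the join of~$q(J)$ for exactly one face~$J \subseteq \UJI$ of~$\Delta_\join$.
For such a face, $q(J)$ is minimal by~\eqref{eq:adjunction}.
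We obtain a join complex of~$L/{\equiv}$, and dually a meet complex.
Finally, \eqref{eq:adjunction} shows that $q(j) \le q(m)$ if and only if~$j \le m$, for~$j \in \UJI$ and~$m \in \UMI$.
\end{proof}

\begin{example}
The diamond~$M_3$, with three elements that are both atoms and coatoms, has three join complexes and three meet complexes.
Each consists of an edge and an isolated vertex, so it is flag.
The lattice of intervals of a three element chain, including the empty one, has a single join complex.
It is the boundary of a triangle, so it is not flag.
\end{example}

\subsection{Flag canonical complexes}
\label{subsec:NP}

Unless $\mathrm{P} = \mathrm{NP}$, no efficient criterion describes all the lattices to which the flagness statement of~\cite[Prop.~23]{AP} extends.

\begin{theorem}
\label{thm:NP}
Deciding whether a finite lattice, given by its order relation, has a flag canonical complex is NP-complete, even for lattices of height~$3$.
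\end{theorem}

\begin{proof}
Join and meet complexes have~$|L|$ faces, and \cref{def:complexes} can be checked in polynomial time.
So can flagness, which says that a vertex adjacent to all vertices of a face extends this face.
Hence the problem is in NP.

We reduce from the satisfiability of formulas whose clauses have three literals on distinct variables~\cite{GJ}.
Our \defn{points} are:
\begin{itemize}
\item a point~$o$, a point~$y_C$ for each clause~$C$, and a point for each occurrence of a literal,
\item a twin~$u'$ for each of the previous points~$u$,
\item three further points~$t_1, t_2, t_3$.
\end{itemize}
View each clause~$C$ as a set of three occurrences.
Our \defn{lines} are the sets~$\{o\} \cup C$, the pairs~$\{y_C, \ell\}$ with~$\ell \in C$, the pairs of occurrences of opposite literals, the pairs~$\{u,u'\}$, and the three pairs~$\{t_i, t_k\}$.
Two lines share at most one point.
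The empty set, the points, the lines and the set of all points thus form a lattice~$L$ of height~$3$.
Its join irreducibles are the points, and its meet irreducibles are the lines and the twins.

The lattice~$L$ always has a flag meet complex.
Represent~$\hat 0$ by the three lines~$\{t_i, t_k\}$, each~$t_i$ by the two lines through it, and each point~$u$ having a twin by~$\{u,u'\}$ and another line through~$u$.
The resulting meet complex is flag, since each edge outside the triangle has an endpoint of degree one.

In a join complex, the face of a line is a pair of its points, and only the face of~$\hat 1$ can be larger.
If the complex is flag, the face of~$\hat 1$ must be the clique~$\{t_1, t_2, t_3\}$.
The join complexes with this face correspond to the choices of one pair in each line~$\{o\} \cup C$, and such a complex is flag if and only if its graph has no other triangle.
A chosen pair contained in~$C$ forms a triangle with~$y_C$.
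So assume that all chosen pairs are of the form~$\{o, \ell_C\}$ with~$\ell_C \in C$.
Then no triangle contains a twin or a point~$y_C$.
No triangle consists of three occurrences either, since adjacent occurrences have opposite signs.
The other triangles are thus the sets~$\{o, \ell_C, \ell_{C'}\}$ where~$\ell_C$ and~$\ell_{C'}$ are opposite.
Hence $L$ has a flag join complex if and only if one can choose a literal in each clause without choosing two opposite ones, that is, if and only if the formula is satisfiable.
\end{proof}


\section{Canonical labelings}
\label{sec:labelings}

In a semidistributive lattice, the canonical representations are read on the cover relations.
We show that this feature alone forces flagness (\cref{subsec:labelings}), and we characterize the lattices that have it (\cref{subsec:bigons}).
We then study their intervals, their quotients and their Kreweras maps (\cref{subsec:restriction}).

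\subsection{Labelings and independent sets}
\label{subsec:labelings}

The next definitions are modeled on the overlapping lattices and Galois graphs of~\cite{TW, DW}.
Here, however, $\kappa$ is an arbitrary map.

\begin{definition}
A \defn{labeling} of~$L$ consists of a \defn{label}~$\lambda(x,y) \in \JI$ for each cover relation~$x \lessdot y$, and of a map~$\kappa : \JI \to L$, such that
\[
x \join j = y \qquad\text{and}\qquad y \meet \kappa(j) = x \qquad\text{whenever } j = \lambda(x,y).
\]
We set~$D(y) := \set{\lambda(x,y)}{x \lessdot y}$ and~$U(x) := \set{\lambda(x,y)}{x \lessdot y}$.
A set~$I \subseteq \JI$ is \defn{independent} if~$i \le \kappa(j)$ for all distinct~$i, j \in I$.
The labeling is \defn{canonical} if the sets~$D(y)$, for~$y \in L$, are the faces of a simplicial complex.
\end{definition}

The two equalities are equivalent to the three conditions~$j \le y$, $x \le \kappa(j)$ and~$j \not\le \kappa(j)$.
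They force~$\lambda(j_\star, j) = j$, so that~$j \meet \kappa(j) = j_\star$ for all~$j \in \JI$.
They also show that a cover relation is determined by its label and either one of its endpoints.
For~$s \le z$, we set
\[
V(s,z) := \set{j \in \JI}{j \le z \text{ and } s \le \kappa(j)}
\qquad\text{and}\qquad
U_z(s) := \set{j \in U(s)}{j \le z}.
\]
For~$x \in [s,z]$, the lower and upper covers of~$x$ within~$[s,z]$ are labeled by~$D(x) \cap V(s,z)$ and by~$U_z(x) = U(x) \cap V(s,z)$ respectively.
Moreover,
\begin{equation}
\label{eq:recover}
x = s \join \bigvee \big( D(x) \cap V(s,z) \big) = z \meet \bigwedge \kappa \big( U_z(x) \big).
\end{equation}
Indeed, if the join were smaller than~$x$, it would be below a lower cover~$x'$ of~$x$ in~$[s,z]$, giving the contradiction~$\lambda(x',x) \le x'$.
The argument for the meet is symmetric.
In particular, $x = \bigvee D(x) = \bigwedge \kappa(U(x))$, so the maps~$D$ and~$U$ are injective.

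The following lemma is the core of this section.

\begin{lemma}
\label{lem:key}
Consider a labeling in which all sets~$D(y)$ are independent.
Then for all~$z \in L$:
\begin{enumerate}
\item[$(P_z)$] $j \in U(z \meet \kappa(j))$ for all~$j \in \JI$ with~$j \le z$,
\item[$(Q_z)$] $D(s \join \bigvee I) \cap V(s,z) = I$ for all~$s \le z$ and all independent sets~$I \subseteq V(s,z)$,
\item[$(R_z)$] $U_z(s)$ is independent for all~$s \le z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assume the three properties for all elements smaller than~$z$.
We will use that if $w$ and~$w'$ are distinct lower covers of~$z$ and~$p = \lambda(w',z)$, then
\begin{equation}
\label{eq:twoCovers}
p \le w \qquad\text{and}\qquad p \in U(w \meet w').
\end{equation}
Indeed, $p \le z \meet \kappa(\lambda(w,z)) = w$ since~$D(z)$ is independent, and $(P_w)$ applies to~$w \meet \kappa(p) = w \meet w'$.

\smallskip\noindent
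\textsf{Proof of~$(P_z)$.}
Let~$s \le z$ be maximal such that~$j \in U(s)$.
It exists since~$j \in U(j_\star)$.
Set~$r := z \meet \kappa(j)$, so that~$s \le r < z$, and suppose that~$s < r$.
Then~$z$ does not cover~$s$, so~$s \join j < z$.

Let~$w$ be any lower cover of~$z$ above~$s \join j$.
By~$(P_w)$ and the maximality of~$s$, we have~$w \meet \kappa(j) = s$.
This has two consequences.
First, $U_w(s) = \{j\}$, since by~$(R_w)$ any other element of~$U_w(s)$ would be below~$w \meet \kappa(j) = s$.
Thus~$s \join j$ is the only atom of~$[s,w]$.
Second, $r \not\le w$.
As this holds for all such~$w$, we get~$r \join j = z$.

Now fix such a~$w$, and a lower cover~$w'$ of~$z$ above~$r$.
Then~$j \not\le w'$, so that~$w' \ne w$.
The element~$w \meet w'$ of~$[s,w]$ is not above the only atom~$s \join j$, so it equals~$s$.
By~\eqref{eq:twoCovers}, the label~$\lambda(w',z)$ belongs to~$U_w(s) = \{j\}$.
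Hence~$j \in U(w')$ while~$w' > s$, contradicting the maximality of~$s$.

\smallskip\noindent
\textsf{Proof of~$(Q_z)$.}
Let~$t := s \join \bigvee I \le z$.
For~$j \in I$, both~$s$ and the elements of~$I \ssm \{j\}$ are below~$\kappa(j)$, so that~$(t \meet \kappa(j)) \join j = t$.
By~$(P_t)$, we get~$j \in D(t)$.
If~$D(t) \cap V(s,z)$ had an element~$p \notin I$, the independence of~$D(t)$ would give~$p \le t \le \kappa(p)$, which is impossible.

\smallskip\noindent
\textsf{Proof of~$(R_z)$.}
Suppose that it fails, and let~$s \le z$ be maximal such that~$W := U_z(s)$ is not independent.
The induction hypothesis shows that
\begin{equation}
\label{eq:dependent}
s \join i \join k = z \quad\text{for any pair } \{i,k\} \subseteq W \text{ which is not independent.}
\end{equation}
For an independent set~$I \subseteq V(s,z)$, let~$r(I) := z \meet \bigwedge \kappa(I) \in [s,z]$.
By~$(Q_z)$, there are at most~$|[s,z]|$ such sets.
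By~\eqref{eq:recover} and the maximality of~$s$, each~$x \in [s,z] \ssm \{s\}$ is the image under~$r$ of the independent set~$U_z(x)$.
Hence at most one~$I$ satisfies~$r(I) = s$.
Since~$W$ is not independent, it has at least two maximal independent subsets, so one of them, say~$I$, satisfies~$r(I) > s$.

Let~$k \in W$ label an upper cover of~$s$ below~$r(I)$.
Then~$k \le \kappa(i)$ for all~$i \in I$, so~$k \notin I$.
By maximality of~$I$, the pair~$\{i,k\}$ is not independent for some~$i \in I$, and~\eqref{eq:dependent} gives~$r(I) \join i = z$.
Any other~$i' \in I$ would then satisfy~$i' \le z \le \kappa(i')$.
Thus~$I = \{i\}$, and by~$(P_z)$ the element~$w := r(I) = z \meet \kappa(i)$ is a lower cover of~$z$ with label~$i$.

As~$|W| \ge 2$, we have~$s \join i < z$.
Let~$w'$ be a lower cover of~$z$ above~$s \join i$, and let~$p := \lambda(w',z)$.
Note that~$w' \ne w$, so~$p \ne i$.
Since~$\{i\}$ is a maximal independent subset of~$W$, \eqref{eq:dependent} shows that~$s \join i$ is the only atom of~$[s,w']$.
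As~$i \not\le w$, we get~$w \meet w' = s$, so that~$p \in W$ by~\eqref{eq:twoCovers}.
But~$\{i,p\} \subseteq D(z)$ is independent, contradicting the maximality of~$I$.
\end{proof}

\begin{theorem}
\label{thm:flag}
For a labeling of a finite lattice~$L$, the following are equivalent:
\begin{enumerate}[(i)]
\item the labeling is canonical,
\item all sets~$D(y)$ are independent,
\item both~$D$ and~$U$ are bijections from~$L$ to the set of all independent sets.
\end{enumerate}
In this case, $\kappa$ is a bijection from~$\JI$ to~$\MI$, and~$L$ has a flag canonical complex~$\CC(L)$ in which the interval~$[x,y]$ corresponds to the face~$D(x) \sqcup \kappa(U(y))$.
Its edges are the pairs~$\{i,j\}$ and~$\{\kappa(i), \kappa(j)\}$ for all independent pairs~$\{i,j\}$, and the pairs~$\{j\} \sqcup \{m\}$ with~$j \le m$.
\end{theorem}

\begin{proof}
Assume~(i), and let~$i \ne j$ belong to some~$D(y)$.
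Then~$\{i,j\} = D(z)$ for some~$z$.
We have~$i < z$ since~$D(i) = \{i\}$.
So~$i$ is below one of the two lower covers~$z \meet \kappa(i)$ and~$z \meet \kappa(j)$ of~$z$, necessarily the second.
This proves~(ii).
Assume now~(ii).
The injective map~$D$ reaches all independent sets by~$(Q_{\hat 1})$ with~$s = \hat 0$.
The injective map~$U$ takes independent values by~$(R_{\hat 1})$, hence reaches them all by counting.
This proves~(iii), which clearly implies~(i).

By~\eqref{eq:recover}, the unique element~$x$ with~$U(x) = \{j\}$ is~$\kappa(j)$, so~$\kappa$ is a bijection onto~$\MI$.
It follows that~$\kappa \circ \lambda$ and~$\kappa^{-1}$ form a canonical labeling of the dual lattice.
Each independent set~$I$ is minimal, since~$j_\star \join \bigvee (I \ssm \{j\}) \le \kappa(j)$ for~$j \in I$.
Hence the independent sets form a flag join complex.
Dually, their images under~$\kappa$ form a flag meet complex.
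We let~$\CC(L)$ be the associated canonical complex.
\end{proof}

Note that~$j$ and~$\kappa(j)$ are never adjacent, so that~$\CC(L)$ lies on the boundary of a cross-polytope, as in~\cite[Prop.~24]{AP}.

\begin{example}[Semidistributive and semidistrim lattices]
\label{exm:semidistrim}
In a semidistributive lattice, let~$\lambda(x,y)$ be the least element below~$y$ but not below~$x$, and let~$\kappa(j)$ be the greatest element above~$j_\star$ but not above~$j$.
This is a labeling, and~$D(y)$ is the canonical join representation of~$y$.
Then \cref{thm:flag} gives back the flagness results of~\cite{Bar19, AP}.

More generally, a semidistrim lattice comes with a bijection~$\kappa : \JI \to \MI$ such that~$j \not\le \kappa(j)$, and such that each cover relation~$x \lessdot y$ has a unique~$j$ with~$j \le y$ and~$x \le \kappa(j)$~\cite[Sects.~3 \& 5]{DW}.
The sets~$D(y)$ are independent by definition~\cite[Sect.~6]{DW}, so this labeling is canonical.
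In this case, Point~(iii) is due to~\cite{DW}.
\end{example}

\subsection{Bigons}
\label{subsec:bigons}

We now characterize the lattices that have a canonical labeling.
Similar configurations of cover relations were used for polygonal and semidistributive lattices in~\cite{Rea16, San10}.

\begin{definition}
A \defn{bigon} consists of two lower sides~$s \lessdot a$ and~$s \lessdot a'$ and two upper sides~$c \lessdot z$ and~$c' \lessdot z$ such that
\[
a \le c, \qquad a' \le c', \qquad a \join a' = z \qquad\text{and}\qquad c \meet c' = s.
\]
We say that $s \lessdot a$ is \defn{opposite} to~$c' \lessdot z$, and that $s \lessdot a'$ is opposite to~$c \lessdot z$.
\defn{Parallelism} is the equivalence relation on cover relations generated by opposition.
\end{definition}

\begin{theorem}
\label{thm:bigons}
A finite lattice has a canonical labeling if and only if
\begin{enumerate}[(a)]
\item any two cover relations with the same bottom (resp.~top) are the lower (resp.~upper) sides of a bigon, and
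\item each parallelism class contains at most one cover relation~$j_\star \lessdot j$ with~$j \in \JI$, and at most one cover relation~$m \lessdot m^\star$ with~$m \in \MI$.
\end{enumerate}
The canonical labeling is then unique, and the fibers of~$\lambda$ are the parallelism classes.
\end{theorem}

\begin{proof}
Assume~(a) and~(b).
We claim that each cover relation~$x \lessdot y$ is parallel to some~$j_\star \lessdot j$ with~$j \in \JI$ and~$x \join j = y$.
This is clear if~$y \in \JI$.
Otherwise, (a) gives a bigon with~$c' = x$ and~$z = y$.
Its opposite side~$s \lessdot a$ satisfies~$a < y$, $s \le x$ and~$x \join a = y$, so the claim follows by induction on~$y$.
Dually, $x \lessdot y$ is parallel to some~$m \lessdot m^\star$ with~$m \in \MI$ and~$y \meet m = x$.
By~(b), setting~$\lambda(x,y) := j$ and~$\kappa(j) := m$ defines a labeling.
Given two lower covers~$c, c'$ of an element~$z$, a bigon with these upper sides yields
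\[
\lambda(c',z) = \lambda(s,a) \le a \le c \le \kappa(\lambda(c,z)).
\]
So~$D(z)$ is independent, and the labeling is canonical by \cref{thm:flag}.

Conversely, consider a canonical labeling, and two upper covers~$a = s \join i$ and~$a' = s \join j$ of an element~$s$, with labels~$i$ and~$j$.
Let~$z := a \join a'$.
Since~$U(s)$ is independent, $(Q_z)$ shows that~$z$ has exactly two lower covers above~$s$, namely~$c := z \meet \kappa(j)$ with label~$j$ and~$c' := z \meet \kappa(i)$ with label~$i$.
Moreover~$a \le c$ and~$a' \le c'$.
Any~$k \in U(s) \ssm \{i,j\}$ satisfies~$z \le \kappa(k)$, so~$U_z(s) = \{i,j\}$, and~\eqref{eq:recover} gives~$c \meet c' = s$.
Hence~$s \lessdot a$ and~$s \lessdot a'$ are the lower sides of a unique bigon, whose opposite sides have equal labels.
By duality, this proves~(a).
It also shows that parallel cover relations have the same label.
This proves~(b), since~$\lambda(j_\star, j) = j$ and~$\lambda(m, m^\star) = \kappa^{-1}(m)$.
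Finally, it shows that the labeling is the one constructed in the first paragraph.
\end{proof}

We call such lattices \defn{canonically labeled}.
For instance, $M_3$ violates~(b), although its canonical complexes are flag.
The criterion provides an easy way to build new examples.

\begin{lemma}
\label{lem:bridge}
Let~$L$ be canonically labeled, and let~$m \in \MI$ and~$j \in \JI$ satisfy~$m^\star \le j_\star$.
Adding a new element~$p$ with~$m \lessdot p \lessdot j$ yields a canonically labeled lattice.
\end{lemma}

\begin{proof}
The new poset is a lattice containing~$L$ as a sublattice, with~$p \join u = j \join u$ for~$u \in L$ not below~$m$, and~$p \meet u = m \meet u$ for~$u \in L$ not above~$j$.
All cover relations and bigons of~$L$ persist.
There is exactly one new bigon, with sides~$m \lessdot p$, $m \lessdot m^\star$, $p \lessdot j$ and~$j_\star \lessdot j$.
So~(a) still holds, and no two classes merge.
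The class of~$j_\star \lessdot j$ gains~$m \lessdot p$, while~$j$ is no longer join irreducible.
The class of~$m \lessdot m^\star$ gains~$p \lessdot j$, while~$m$ is no longer meet irreducible.
So~(b) still holds.
\end{proof}

\begin{example}
\label{exm:diamond}
Replace each atom of the boolean lattice of rank~$3$ by a two element chain.
The resulting lattice~$P$ is semidistributive, as it is obtained by doubling intervals~\cite{Day}.
Identify the top of~$P$ with the bottom of a dual copy of~$P$.
We obtain a sublattice of the product of these two lattices, hence a semidistributive lattice.
Its atoms~$a_1, a_2, a_3$ are meet irreducible and its coatoms~$c_1, c_2, c_3$ are join irreducible.
Add three elements~$p_i$ with~$a_i \lessdot p_i \lessdot c_i$.
By \cref{lem:bridge}, this gives a canonically labeled lattice with~$24$ elements.
Its subset~$\{\hat 0, p_1, p_2, p_3, \hat 1\}$ is a sublattice isomorphic to~$M_3$.

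This lattice is not a quotient of any semidistrim lattice, because no sublattice~$K$ of a semidistrim lattice maps onto~$M_3$.
Indeed, a semidistrim lattice with at least two elements is a disjoint union~$[\hat 0, m_0] \sqcup [j_0, \hat 1]$ of two intervals which recursively split in the same way~\cite[Sect.~4]{DW}.
Let~$u_1, u_2, u_3 \in K$ lift the atoms of~$M_3$.
Up to symmetry and duality, $u_1$ and~$u_2$ are below~$m_0$.
Then~$u_3 \meet (u_1 \join u_2)$ is a lift of the third atom below~$m_0$, so~$K \cap [\hat 0, m_0]$ still maps onto~$M_3$.
By induction we reach a one element lattice, a contradiction.
\end{example}

\subsection{Intervals, quotients and Kreweras maps}
\label{subsec:restriction}

Both intervals and quotients correspond to induced subcomplexes of~$\CC(L)$.
The first point below extends the theorem of~\cite[Sect.~7]{DW} on intervals of semidistrim lattices.

\begin{proposition}
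\label{prop:restriction}
Let~$L$ be canonically labeled.
\begin{enumerate}[(i)]
\item Any interval~$[s,z]$ is canonically labeled. The maps~$j \mapsto s \join j$ and~$m \mapsto z \meet m$ identify the subcomplex of~$\CC(L)$ induced by~$V(s,z) \sqcup \kappa(V(s,z))$ with~$\CC([s,z])$.
\item Any quotient~$L/{\equiv}$ is canonically labeled, and~$\kappa(\UJI) = \UMI$. The map~$q$ identifies the subcomplex of~$\CC(L)$ induced by~$\UJI \sqcup \UMI$ with~$\CC(L/{\equiv})$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By~\eqref{eq:recover} and~$(Q_z)$, the map~$j \mapsto s \join j$ is a bijection from~$V(s,z)$ to the set of join irreducibles of~$[s,z]$.
Set~$\lambda'(x,y) := s \join \lambda(x,y)$ and~$\kappa'(s \join j) := z \meet \kappa(j)$.
For~$i,j \in V(s,z)$, we have $s \join i \le z \meet \kappa(j)$ if and only if~$i \le \kappa(j)$.
Thus $(\lambda', \kappa')$ is a labeling with independent lower label sets, and \cref{thm:flag} applies.

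(ii) A cover relation~$x \lessdot y$ with label~$j$ satisfies~$x \join j = y$ and~$x \meet j = j_\star$, so that~$x \equiv y$ if and only if~$j \equiv j_\star$.
Taking~$x = \kappa(j)$ gives~$\kappa(\UJI) = \UMI$.
For a cover relation~$X \lessdot Y$ of~$L/{\equiv}$, let~$y$ be the bottom of~$Y$, and let~$x$ be a lower cover of~$y$ above the bottom of~$X$.
Then~$x \in X$, so~$\lambda(x,y)$ is uncontracted.
Set~$\lambda'(X,Y) := q(\lambda(x,y))$, and~$\kappa'(q(j)) := q(\kappa(j))$ for~$j \in \UJI$.
By~\eqref{eq:adjunction}, we have $q(i) \le q(\kappa(j))$ if and only if~$i \le \kappa(j)$, for~$i,j \in \UJI$.
We conclude as in~(i).
\end{proof}

The \defn{Kreweras map} of~$L/{\equiv}$ sends the meet representation~$M \subseteq \UMI$ of a class to its join representation~$D(\pd(\bigwedge M))$.
It was computed for the weak order on permutations in~\cite[Sect.~3.5]{AP}.
The following rule holds in general.
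For semidistributive lattices, it is close to the description of cover relations in~\cite{RST}.

\begin{proposition}
\label{prop:Kreweras}
Let~$\equiv$ be a congruence of a canonically labeled lattice~$L$.
\begin{enumerate}[(i)]
\item For~$x \in L$, let~$X := \set{j \in \UJI}{j \le x}$, and let~$N(j) := \set{i \in X}{i \not\le \kappa(j)}$ for~$j \in X$. Then~$D(\pd(x))$ consists of the elements~$j \in X$ for which~$N(j)$ is inclusion minimal among these sets.
\item A face~$J \sqcup M \subseteq \UJI \sqcup \UMI$ encodes a singleton interval of~$L/{\equiv}$ if and only if no~$j \in \UJI$ satisfies both~$j \le \bigwedge M$ and~$\bigvee J \le \kappa(j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By~\eqref{eq:adjunction}, \eqref{eq:bottoms} and \cref{prop:restriction}\,(ii), both statements can be read in~$L/{\equiv}$, so we may assume that~$\equiv$ is trivial.
The set~$X \ssm N(j)$ consists of the join irreducibles below~$x \meet \kappa(j)$.
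The elements~$x \meet \kappa(j)$ for~$j \in X$ are smaller than~$x$ and include all lower covers of~$x$.
Hence~$N(j)$ is minimal if and only if~$x \meet \kappa(j) \lessdot x$, which is equivalent to~$j \in D(x)$ by~$(P_x)$.
Point~(ii) holds since the join irreducibles of an interval~$[s,z]$ are in bijection with~$V(s,z)$.
\end{proof}


\section{Semi-crossing shard bidiagrams}
\label{sec:weakOrder}

We finally specialize to weak orders.
We first treat all finite Coxeter groups (\cref{subsec:shards}), and then focus on singleton intervals in quotients of the weak order on permutations (\cref{subsec:singletons}).

\subsection{Shards}
\label{subsec:shards}

Consider a real central hyperplane arrangement with a base region.
Its \defn{poset of regions} orders the regions~$x$ by inclusion of the sets~$S(x)$ of hyperplanes separating them from the base region.
Each cover relation corresponds to a common facet of two regions, called its \defn{wall}.
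We assume that this poset is a semidistributive lattice.
This holds for all simplicial arrangements~\cite[Sect.~9-3]{Rea16}, in particular for the weak order of any finite Coxeter group.

For~$j \in \JI$, let~$\Sigma_j$ be the union of the walls of the cover relations labeled~$j$.
These sets are the \defn{shards} of N.~Reading~\cite[Sect.~9-7]{Rea16}.
We call~$\Sigma_j$ uncontracted when~$j$ is.
For a hyperplane~$H$, we denote by~$H^-$ the closed half-space containing the base region, and by~$H^+$ the opposite one.

\begin{definition}
A shard~$\Sigma$ \defn{dominates} a shard~$\Sigma'$ if~$\Sigma \subseteq H^+$ and~$\Sigma' \subseteq H^-$ for some hyperplane~$H$ of the arrangement.
A \defn{semi-crossing shard bidiagram} is a disjoint union~$\delta_\join \sqcup \delta_\meet$ of two sets of shards such that no shard dominates another one within~$\delta_\join$ or within~$\delta_\meet$, and no shard of~$\delta_\join$ dominates a shard of~$\delta_\meet$.
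\end{definition}

\begin{proposition}
\label{prop:shards}
For~$i, j \in \JI$, we have~$i \not\le \kappa(j)$ if and only if~$\Sigma_i$ dominates~$\Sigma_j$.
Consequently, for any lattice quotient of the poset of regions:
\begin{enumerate}[(i)]
\item the faces of the canonical complex are the semi-crossing bidiagrams of uncontracted shards,
\item such a bidiagram~$\delta_\join \sqcup \delta_\meet$ encodes a singleton interval if and only if each uncontracted shard dominates a shard of~$\delta_\meet$ or is dominated by a shard of~$\delta_\join$,
\item if~$X$ is the set of uncontracted shards dominating no shard of~$\delta_\meet$, then the Kreweras map sends~$\delta_\meet$ to the set of shards of~$X$ whose set of dominators in~$X$ is inclusion minimal.
\end{enumerate}
\end{proposition}

\begin{proof}
If~$H \in S(i)$, then each wall labeled~$i$ bounds a region above~$i$, so that~$\Sigma_i \subseteq H^+$.
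Conversely, suppose that~$\Sigma_i \subseteq H^+$ and~$H \notin S(i)$.
The wall of~$i_\star \lessdot i$ then lies in~$H^+ \cap H^- = H$, so that~$H \in S(i)$, a contradiction.
Hence~$H \in S(i)$ if and only if~$\Sigma_i \subseteq H^+$.
Dually, $H \notin S(\kappa(j))$ if and only if~$\Sigma_j \subseteq H^-$.
This proves the first assertion.
The others follow from \cref{thm:flag} and \cref{prop:restriction,prop:Kreweras}.
\end{proof}

For the braid arrangement, Point~(i) recovers~\cite[Props.~44 \& 46]{AP}.
In simply laced types, the relation~$i \not\le \kappa(j)$ can also be read on morphisms between bricks of preprojective algebras, see~\cite{DIRRT}.

\subsection{Singleton intervals}
\label{subsec:singletons}

For the weak order on permutations of~$[n]$, shards are encoded by \defn{arcs}~$\alpha = (a,b,A,B)$, where~$1 \le a < b \le n$ and~$A \sqcup B = \{a+1, \dots, b-1\}$.
The arc joins~$a$ to~$b$, passing above~$A$ and below~$B$.
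Its \defn{subarcs} are its restrictions to subintervals of~$[a,b]$.
We use the following facts from~\cite{Rea15} and~\cite[Sects.~3.1 \& 3.2]{AP}.
\begin{itemize}
\item Arcs index the join irreducibles~$\sigma_\join(\alpha)$ and the meet irreducibles~$\sigma_\meet(\alpha) = \kappa(\sigma_\join(\alpha))$. A pair~$u < v$ is an inversion of~$\sigma_\join(\alpha)$ if and only if~$u \in B \cup \{a\}$ and~$v \in A \cup \{b\}$. It is a non-inversion of~$\sigma_\meet(\alpha)$ if and only if~$u \in A \cup \{a\}$ and~$v \in B \cup \{b\}$.
\item Each descent~$ba$ (resp.~ascent~$ab$) of consecutive entries of a permutation~$x$ defines an arc~$(a,b,A,B)$, where~$A$ and~$B$ consist of the intermediate values placed respectively before and after these entries. These arcs form a non-crossing diagram~$\delta_\join(x)$ (resp.~$\delta_\meet(x)$), which indexes~$D(x)$ (resp.~$U(x)$).
\item For any congruence, the subarcs of an uncontracted arc are uncontracted.
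\end{itemize}
We say that~$\alpha$ is \defn{above}~$\alpha' = (a',b',A',B')$ at~$u$ if $u \in A \cap (B' \cup \{a',b'\})$ or~$u \in B' \cap (A \cup \{a,b\})$.
Two arcs \defn{cross in their interiors} if each is above the other at some point.

The next statement is~\cite[Conj.~47]{AP}.
Its proof uses the poset of a congruence class, which was also studied in~\cite{Pil19, BNP}.

\begin{theorem}
\label{thm:conjecture}
For any class~$[x,y]$ of any congruence of the weak order on permutations, no two arcs of the bidiagram~$\delta_\join(x) \sqcup \delta_\meet(y)$ cross in their interiors.
\end{theorem}

\begin{proof}
It suffices to consider~$\alpha = (a,b,A,B) \in \delta_\join(x)$ and~$\alpha' = (a',b',A',B') \in \delta_\meet(y)$.
Both are uncontracted by~\eqref{eq:bottoms} and its dual.
Write~$u \prec v$ if~$u$ precedes~$v$ in both~$x$ and~$y$.
This is a strict partial order, and we claim that
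\begin{equation}
\label{eq:chains}
A \prec b \prec a \prec B \qquad\text{and}\qquad A' \prec a' \prec b' \prec B'.
\end{equation}
The first chain holds in~$x$ by definition, and~$b$ precedes~$a$ in~$y$ since~$x \le y$.
For~$c \in A$ (resp.~$c \in B$), let~$\gamma$ be the subarc of~$\alpha$ from~$c$ to~$b$ (resp.~from~$a$ to~$c$).
Comparing non-inversions gives~$\sigma_\meet(\gamma) > \sigma_\meet(\alpha)$.
Since~$\sigma_\join(\alpha)$ labels a lower cover of~$x$, we get
\[
x \le \sigma_\meet(\alpha) \join \sigma_\join(\alpha) = \sigma_\meet(\alpha)^\star \le \sigma_\meet(\gamma).
\]
As~$\gamma$ is uncontracted, $\sigma_\meet(\gamma)$ is the top of its class, so that~$y \le \sigma_\meet(\gamma)$.
Hence~$c$ precedes~$b$ (resp.~$a$ precedes~$c$) in~$y$.
This proves the first chain.
The second one is dual: the subarc~$\gamma'$ of~$\alpha'$ from~$a'$ to~$c \in A'$, or from~$c \in B'$ to~$b'$, satisfies~$\sigma_\join(\gamma') \le \sigma_\join(\alpha')_\star \le y$, and thus~$\sigma_\join(\gamma') \le x$.

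If~$\alpha$ is above~$\alpha'$ at~$u$, then~\eqref{eq:chains} gives~$a' \preceq u \prec b$ or~$b' \prec u \preceq a$.
If~$\alpha'$ is above~$\alpha$ at~$v$, it gives~$b \preceq v \prec a'$ or~$a \prec v \preceq b'$.
When both happen, antisymmetry leaves only the two possibilities
\[
a' \prec b \prec a \prec b' \qquad\text{or}\qquad b \prec a' \prec b' \prec a.
\]
The first is impossible since~$a'$ and~$b'$ are consecutive in~$y$, and the second is impossible since~$b$ and~$a$ are consecutive in~$x$.
\end{proof}


\end{document}
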